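# Recognizing ball contact graphs is hard in every dimension, and recognizing disk graphs is hard for trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that recognizing contact graphs of unit balls in $\mathbb R^d$ is $\exists\mathbb R$-complete for every fixed $d\ge4$. Together with the cases $d=2,3$ of Lubiw and Schaefer, this proves, in a stronger form, the conjecture of Hliněný and Kratochvíl that the problem is NP-hard in every dimension $d\geq 2$. We also prove that it is NP-hard to decide whether a tree is a penny graph, and whether a tree is a unit disk graph. Both results on trees hold for maximum degree 3 and for every fixed rational bound on the ratio of the radii.

## 1. Introduction

The *intersection graph* of a family of closed balls joins two balls if they meet. It is a *contact graph* if the balls have disjoint interiors. For congruent disks in the plane these graphs are called *unit disk graphs* and *penny graphs*, respectively. A *unit-distance embedding* of a graph is an injective map of its vertices to $\mathbb R^d$ that gives every edge length 1.

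The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems that reduce in polynomial time to the existential theory of the reals. Recognizing each of these kinds of graph is clearly in $\exists\mathbb R$.

Breu and Kirkpatrick [4, 5] proved that recognizing penny graphs and unit disk graphs is NP-hard, also when the diameters may vary in a fixed interval $[1,\rho]$. Lubiw and Schaefer [14] proved $\exists\mathbb R$-completeness for contact graphs of unit balls in dimensions 2 and 3. We settle two older problems that their paper lists as open.

### Higher dimensions

For $d\ge4$, NP-hardness of recognizing unit-ball contact graphs was known only for $d=4$ (Hliněný [11]) and for $d=8$, with a sketch for $d=24$ (Hliněný and Kratochvíl [12]). Both papers conjecture NP-hardness in every dimension. As noted in [14], no lower bound was known for $d=5$, and the obstacle appeared to be the construction of rigid gadgets.

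For unit-distance embeddings, Schaefer [17] proved $\exists\mathbb R$-completeness in the plane and Tikhomirov [18] proved NP-hardness for $d\ge3$. The question of $\exists\mathbb R$-hardness for general $d$ is raised in [20].

**Theorem 1.** *For every fixed $d\ge4$ it is $\exists\mathbb R$-hard to distinguish contact graphs of unit balls in $\mathbb R^d$ from graphs that have no unit-distance embedding in $\mathbb R^d$.*

**Corollary 2.** *Recognition is $\exists\mathbb R$-complete for:*

1. *contact graphs of unit balls in $\mathbb R^d$, for every $d\ge2$;*
2. *contact graphs of balls of arbitrary radii in $\mathbb R^d$, for every $d\ge3$;*
3. *graphs with a unit-distance embedding in $\mathbb R^d$, for every $d\ge4$, whether or not non-edges may have length 1.*

*Proof.* Parts 1 and 3 follow from Theorem 1, with [14] supplying $d=2,3$ in part 1. Part 2 follows from a result of Kirkpatrick and Rote [12, Proposition 4.5]: $G$ is a unit-ball contact graph in $\mathbb R^d$ if and only if the join of $G$ with $K_2$ is a ball contact graph in $\mathbb R^{d+1}$. ∎

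Part 2 was known for $d=3,4$ [14]. The ranges in parts 1 and 2 are best possible, since the remaining cases give unions of paths and, by Koebe's theorem, planar graphs.

### Trees

Recognition was known to be NP-hard for outerplanar graphs, both for penny graphs [13] and for unit disk graphs [2]. For trees, hardness was known only for modified problems:

- when the cyclic order of the neighbours of each vertex is prescribed [2, 3];
- when non-adjacent disks are allowed to touch [6].

The unmodified problem is stated as open in [2] for both classes, and in [14] for penny graphs.

**Theorem 3.** *Fix a rational $\rho\ge1$. Given a tree of maximum degree 3, it is NP-hard to decide whether it is a contact graph of disks with diameters in $[1,\rho]$. The same holds for intersection graphs. In particular, recognizing penny trees and recognizing unit disk trees are NP-hard.*

Dewar [7, Theorem 1.2] proved that the join of $G$ with $K_2$ is the contact graph of a packing in $\mathbb R^3$ with algebraically independent radii if and only if $G$ is a forest and a penny graph. So Theorem 3 also proves his Conjecture 5.1.

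**Corollary 4.** *Recognizing contact graphs of ball packings in $\mathbb R^3$ with algebraically independent radii is NP-hard.*

### Methods

The two proofs are independent, and neither builds a large rigid framework.

For Theorem 1 we encode directions rather than positions. A flexible ladder of squares carries a unit vector unchanged over any distance, and two ladders that share a square carry orthogonal vectors.

For Theorem 3 we use area. A tree can fill a region at nearly the optimal packing density. Four such regions pull four paths taut, and regions tied to these paths leave a row of small holes that serve as bins.

## 2. Proof of Theorem 1

Fix $d\ge4$. Constants in this section depend only on $d$, and balls have diameter 1.

### 2.1 Orthogonal representations

An *orthogonal representation* of a graph $F$ in $\mathbb R^d$ assigns a unit vector $a_v$ to each vertex so that $a_u\perp a_v$ for every edge $uv$. Non-adjacent vertices are unconstrained.

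The next lemma is close to results of Peeters [16] and of Herrmann, Sokoli and Ziegler [10]. We prove the form we need, using the 13-vertex graph of Yu and Oh [19] and von Staudt's constructions.

**Lemma 5.** *It is $\exists\mathbb R$-hard to decide whether a graph without isolated vertices has an orthogonal representation in $\mathbb R^d$.*

*Proof.* Joining a graph with $K_{d-3}$ reduces dimension 3 to dimension $d$. So we work in $\mathbb R^3$, with vectors taken up to nonzero scalars.

*A rigid graph.* Let $Y$ be the orthogonality graph of the 13 lines spanned by the nonzero vectors in $\{0,\pm1\}^3$. In any representation of $Y$ we may assume that the vertices $e_1,e_2,e_3$ receive the coordinate axes. The vertices $y_1=(0,1,-1)$, $y_2=(-1,0,1)$, $y_3=(1,-1,0)$ then receive vectors
$$(0,a_1,b_1),\qquad(b_2,0,a_2),\qquad(a_3,b_3,0).$$
The common neighbour $y_i'$ of $e_i$ and $y_i$ receives the same vector as $y_i$, with $(a_i,b_i)$ replaced by $(b_i,-a_i)$.

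Each of the triples $y_1y_2y_3$, $y_1y_2'y_3'$, $y_1'y_2y_3'$, $y_1'y_2'y_3$ has a common neighbour, so its determinant vanishes:
$$a_1a_2a_3+b_1b_2b_3=0,\qquad a_ib_jb_k+b_ia_ja_k=0\quad(\{i,j,k\}=\{1,2,3\}).$$
If $a_i=0$ or $b_i=0$, then $a_ja_k=a_jb_k=b_ja_k=b_jb_k=0$, which is impossible. The ratios $t_i=a_i/b_i$ therefore satisfy $t_1t_2t_3=-1$ and $t_i=-t_jt_k$, so $t_i=\pm1$. After reflections in coordinate planes, the vertices $(1,0,1)$ and $(0,1,1)$ receive their own vectors.

*Constructions.* Identify $(x,y,1)$ with the point $(x,y)$, and identify a projective line with its normal vector. Adding a common neighbour of two vertices constructs the line through two distinct points, or the intersection of two distinct lines. One copy of $Y$ supplies both axes, the line at infinity, and the points $(1,0)$ and $(0,1)$. In particular we can draw parallels.

A further copy of $Y$, sharing only $e_3$ with the first, supplies a point $(\cos t,\sin t)$ with $t$ arbitrary. Projecting it vertically gives a point $(c,0)$, where $c$ ranges over exactly $[-1,1]$.

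Given $(x,0)$ and $(y,0)$, construct $(x,1)$ and $(0,x)$ by parallels. Let $\ell$ be the line through $(0,1)$ and $(y,0)$. The parallels to $\ell$ through $(x,1)$ and $(0,x)$ meet the horizontal axis in $(x+y,0)$ and $(xy,0)$. No step degenerates for any $x,y$. To impose $x=y$, add an edge between $(y,0)$ and the vertical line through $(x,0)$.

*The reduction.* It is $\exists\mathbb R$-hard to decide whether a system of equations of the forms $x=1$, $x+y=z$, $xy=1$ has a solution with all variables in $[1/2,2]$ [1]. Substitute $x=(5+3c_x)/4$ with $c_x\in[-1,1]$ and clear denominators. Both sides of each equation are then built from 1 and the $c_x$ by boundedly many additions and multiplications. The constructions above encode these equations. ∎

### 2.2 The graph

To *brace* a 4-cycle, add $2(d-2)$ new vertices and complete it to the graph of the $d$-dimensional cross-polytope. This graph has $d$ non-adjacent pairs, two of which are the diagonals of the cycle. All other pairs are adjacent.

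**Lemma 6.** *In every unit-distance embedding in $\mathbb R^d$, a braced 4-cycle is a planar unit square.*

*Proof.* Let $p_i^+,p_i^-$ be the images of the $i$th non-adjacent pair, and let $B_i$ be their bisecting hyperplane. For $j\ne i$ both points $p_j^\pm$ lie in $B_i$. Hence the $d$ diagonals are mutually orthogonal, and the midpoint of each lies in $B_1\cap\dots\cap B_d$, which is a single point. The half-lengths $r_i$ of the diagonals satisfy $r_i^2+r_j^2=1$ for all $i\ne j$. Since $d\ge3$, they all equal $1/\sqrt2$. ∎

Let $F$ have $m$ edges and no isolated vertices. Put
$$\Lambda=100m,\qquad N=Cm^8,\qquad M=N(\Lambda+2),$$
where $C$ is a large integer constant. Construct $G$ as follows.

1. For each edge $e=uv$ of $F$, take a 4-cycle, the *junction* of $e$. Label its corners by the sign pairs $(s_u,s_v)$, with neighbouring corners differing in one sign. Its *$v$-rungs* are the two sides directed from $s_v=-1$ to $s_v=+1$. The one with $s_u=-1$ is the *entry* and the other is the *exit*. Define its $u$-rungs symmetrically.
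2. Order the edges at each vertex $v$ linearly. For consecutive edges $e,e'$, join the exit $v$-rung of $e$ to the entry $v$-rung of $e'$ by a *ladder*. This is a strip of $M$ four-cycles glued along opposite sides, with all rungs directed consistently.
3. Brace each junction and each 4-cycle of each ladder.

Suppose $G$ has a unit-distance embedding. By Lemma 6, all rungs belonging to $v$ are translates of one unit vector $a_v$. The junction of $uv$ gives $a_u\perp a_v$. So $F$ has an orthogonal representation.

It remains to turn an arbitrary orthogonal representation $(a_v)$ into a packing with contact graph exactly $G$.

### 2.3 Routing the ladders

Let $H_v=a_v^\perp$, and number the edges of $F$ from 1 to $m$. For the $i$th edge $e=uv$, choose $c_e\in H_u\cap H_v$ with $|c_e|=4i$. The four segments from $c_e$ to $c_e\pm a_u$ and $c_e\pm a_v$ are called *arms*. The tip of an arm has distance at least 1 from every other arm.

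The ladder of $v$ from $e=uv$ to $e'=u'v$ will follow a polygonal path in $H_v$ with vertices
$$c_e,\qquad P=c_e+a_u,\qquad z,\qquad Q=c_{e'}-a_{u'},\qquad c_{e'}.$$
Each arm is used at most once, and $2\le|PQ|\le10m$.

**Lemma 7.** *There is a constant $c>0$ such that, with $\gamma=cm^{-4}$, the points $z$ can be chosen with the following properties.*

- *$|Pz|+|zQ|=\Lambda$.*
- *Any two segments without a common endpoint, arms included, are at distance at least $\gamma$.*
- *The angles at $P,z,Q$ are at least $\gamma$, and the angle at $z$ is at most $30^\circ$.*

*Proof.* Treat the ladders one at a time. For each arm or previously chosen segment $S$, and each $X\in\{P,Q\}$, fix an affine 2-plane containing $X$ and $S$. There are at most $16m$ such planes. Since $\dim H_v\ge3$, each has a unit normal $n$ lying in $H_v$.

The points $z\in H_v$ with $|Pz|+|zQ|=\Lambda$ form an ellipsoid with semiaxes at least 1. Choose $z$ on it as the affine image of a uniformly random point of $S^{d-2}$. A coordinate of that random point has bounded density, because $d-2\ge2$. Considering $n\cdot z$, we see that $z$ lies within $\varepsilon$ of a given plane with probability $O(\varepsilon)$. Thus, for $\varepsilon$ a small constant times $1/m$, some $z$ is at distance at least $\varepsilon$ from all the planes. Put $\gamma_1=\varepsilon/(2\Lambda)$ and $\gamma=\gamma_1^2$.

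The point of $Xz$ at distance $s$ from $X$ is at distance at least $s\varepsilon/\Lambda$ from the plane through $X$ and $S$. Separating the cases $s\le\operatorname{dist}(X,S)/2$ and $s>\operatorname{dist}(X,S)/2$ gives
$$\operatorname{dist}(Xz,S)\ge\gamma_1\operatorname{dist}(X,S).$$
So $Xz$ is at distance at least $\gamma_1$ from every arm other than that of $X$. The same held for each earlier segment $S$. Hence $\operatorname{dist}(X,S)\ge\gamma_1$, and therefore $\operatorname{dist}(Xz,S)\ge\gamma$.

The sines of the angles at $P$ and $Q$ are at least $\varepsilon/\Lambda$. One of the planes contains the line $PQ$, so the sine of the angle at $z$ is at least $2\varepsilon/\Lambda^2$. That angle is at most $30^\circ$ because $|Pz|,|Qz|\ge45m$. ∎

Scale the picture by $N$, keeping the names of the points. Round the corners $P,z,Q$ by tangent circular arcs of a large constant radius $R$. Each rounding takes place within $O(1/\gamma)$ of its corner. The resulting curve lies in $H_v$ and has length $M+O(1/\gamma)$.

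**Obtaining exactly $M$ steps.** Start at $x_0=c_e+a_u/2$. Let $x_{j+1}$ be the first point after $x_j$ on the curve at distance 1 from $x_j$, prolonging the last segment if necessary.

The curvature is at most $1/R$, so the distance from $x_j$ increases at rate at least $1/2$ over the next two units of arc length. Hence each step uses arc length between 1 and 2, and $x_M$ depends continuously on $z$. All but $O(1)$ steps use arc length exactly 1.

Moving $z$ by $s$ along the ray from $P$ changes $|Pz|+|zQ|$ by at least $|s|$, with the sign of $s$, because the angle at $z$ is acute. Displacements of size $O(1/\gamma)$ therefore put $x_M$ before and after the point $c_{e'}-a_{u'}/2$. By the intermediate value theorem, some such displacement makes them equal.

**Separation.** The constant $C$ is chosen after $R$, so that $N\gamma$ is much larger than all the $O(1/\gamma)$ changes above. We claim:

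> $(*)$ Two points of the curves at distance at most 4 either both lie within distance 4 of one $c_e$, or lie on one curve at arc distance at most 8.

Segments without a common endpoint are far apart, and distinct arms at $c_e$ form angles of at least $90^\circ$. It remains to consider two points at arc distance $s$ on a rounded corner with its two adjacent segments. Project onto the bisector of their tangent directions. If the curve turns by at most $120^\circ$ between them, their distance is at least $s/2$. Otherwise it is at least $R$. This proves $(*)$.

### 2.4 Placing the balls

Place the corners of the junction of $e=uv$ at $c_e+(s_ua_u+s_va_v)/2$. Place the rungs of a ladder of $v$ at $x_j\pm a_v/2$. The two rules agree on the end rungs. Every 4-cycle to be braced is now a unit square, because the steps $x_{j+1}-x_j$ lie in $H_v$.

For each square choose an orthonormal basis $f_1,\dots,f_{d-2}$ of its normal space. Place its bracing vertices at the *offsets* $\pm f_i/\sqrt2$ from its centre. All edges of $G$ then have length 1.

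We choose the bases one at a time, so that offsets of squares sharing a side differ by at least a constant $\delta>0$. There are at most $8d$ earlier offsets to avoid. For a random basis, each new offset is uniform on a sphere of dimension $d-3\ge1$. A union bound therefore gives such a $\delta$, independent of $R$.

We must show that non-adjacent vertices are more than 1 apart. All vertices of a braced square lie at distance $1/\sqrt2$ from its centre. So only squares whose centres are within distance 3 matter. By $(*)$, two such squares are in one of two situations:

- They lie in the flat, cross-shaped part of a square grid around a junction.
- They lie in a stretch of at most 11 consecutive squares of one ladder. This stretch is within $O(1/R)$ of a flat straight strip.

Consider a flat cross or strip with arbitrary normal offsets. Within one braced square, non-adjacent vertices are at distance $\sqrt2$. Projection to the plane shows that all other non-adjacent pairs are at distance at least $\sqrt2$, except for pairs of bracing vertices of two squares that share a side. For large $R$, only these exceptional pairs remain to be checked.

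The centres of two such squares differ by $(t+t')/2$, where $t,t'$ are unit vectors in the respective planes and $|t-t'|=O(1/R)$. For offsets $w\perp t$ and $w'\perp t'$,
$$\left|\frac{t+t'}2+w'-w\right|^2=1+|w'-w|^2+O(1/R)\ge1+\delta^2-O(1/R)>1.$$

Thus the contact graph is exactly $G$. The graph $G$ is computable in polynomial time, so Lemma 5 gives Theorem 1. ∎

## 3. Proof of Theorem 3

We reduce from the following problem. Given positive integers $s_1,\dots,s_n,k,B$ in unary with $\sum s_i=kB$, can the $s_i$ be split into $k$ groups of sum $B$? It contains 3-Partition and is NP-hard [9].

Reductions of this type were used for the bandwidth of trees [8] and for disks of prescribed sizes [13]. The small rotations and nearly coincident leaves in Lemma 8 are devices also used in [2, 13].

**Conventions.** Constants may depend on $\rho$. Let $K=kB+1$. We use a precision parameter $\varepsilon$ and put $N=\varepsilon^{-11}$.

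A quantity is *negligible* if it is at most $K^C\varepsilon^{1/C}$ for a constant $C$ independent of $\varepsilon$. We write $x\lesssim y$ if $x\le y+{}$a negligible quantity.

We take $\varepsilon=(4K)^{-2C_1}$, where the integer constant $C_1$ is chosen last. All other parameters will be at least inverse polynomial in $K$ and independent of $\varepsilon$, unless defined in terms of it. So negligible quantities can be made much smaller than these parameters, while $N$ remains polynomial.

### 3.1 From plans to trees

A *plan* consists of:

- a plane straight-line tree of maximum degree 3, with all angles at least $90^\circ$;
- rectangles, each attached at a corner to a leaf. The edge of that leaf, called the *stem*, prolongs a side of the rectangle.

We require at most $\varepsilon^{-5}$ edges and rectangles in total. We also require *clearance* $\varepsilon^5$: all edges and sides have at least this length, and any two pieces that share no tree vertex are at least this far apart.

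A plan defines a tree $T$ as follows. Replace each edge $e$ by a path with $N|e|/\rho+O(1)$ edges. Put $\alpha=1/2-\varepsilon$ and $\beta=\sqrt{1-\alpha^2}$. Replace a $w\times h$ rectangle, whose stem prolongs a side of length $w$, by a *comb*:

- Its *spine* is a path of $Nh/\beta+O(1)$ vertices starting at the leaf.
- Each spine vertex carries a *tooth*, a path of $Nw+O(1)$ further vertices.

Call the tooth vertices *heavy*, and give each the *mass* $\sqrt3/(2N^2)$. The mass of a comb is then $1+O(\varepsilon)$ times the area of its rectangle.

Let $T^+$ be $T$ with a new leaf attached to every heavy vertex. Both trees have maximum degree 3.

**Lemma 8.** *If $T$ comes from a plan, then $T$ is a contact graph, and $T^+$ an intersection graph, of disks with diameters in $\{1,\rho\}$.*

*Proof.* Scale the plan by $N$. Use diameter 1 for comb vertices and $\rho$ for the other vertices. Lay out each edge as a straight chain of touching disks in its original direction.

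Each edge changes length by $O(1)$. There are no cycles to close, and every piece moves by $O(\varepsilon^{-5})$. This is much less than the scaled clearance $\varepsilon^{-6}$. The angle condition prevents extra contacts where edges meet.

For a comb, choose coordinates with the stem on the negative $x$-axis and the rectangle in the first quadrant. Put vertex $i$ of row $j\geq0$ at
$$\bigl(\alpha\,(j\bmod2),\ j\beta\bigr)+i\,(\cos j\theta,\ \sin j\theta),$$
where $i=0$ is the spine vertex. All comb edges have length 1.

At $\theta=0$, all non-edges are longer than 1, except for pairs with the same $i\ge1$ in consecutive rows. Their squared distance is $1+2i\beta\theta+O(\theta^2)$ as $\theta\to0$. So a sufficiently small $\theta>0$ separates them. The comb stays within $O(1)$ of its rectangle. Its centres lie in the half-plane $x\ge0$, so the stem touches only the first spine disk.

For $T^+$, give each new leaf a disk of diameter 1, displaced very slightly from its parent and perpendicularly to the tooth. Alternate the side along each tooth. Each new disk then meets only its parent. ∎

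In the other direction we use very little about a representation. A *loose drawing* of $T$ is a map $q:V(T)\to\mathbb R^2$ such that distinct heavy vertices are at least $1/N$ apart and
$$|q(u)-q(v)|\le\rho\,(\operatorname{dist}_T(u,v)+2)/N\qquad\text{for all }u,v.$$

A contact representation of $T$ with diameters in $[1,\rho]$ gives a loose drawing after scaling by $1/N$. So does an intersection representation of $T^+$: use for each heavy vertex the centre of its new leaf, and note that the disks of these leaves are disjoint.

By Oler's inequality [15], a square of side $s$ contains at most $(2/\sqrt3)s^2+2s+1$ points with mutual distances at least 1. So in a loose drawing a square of side $\varepsilon$ contains mass at most $(1+O(\varepsilon))\varepsilon^2$. Covering by a grid of such squares gives the following.

> **Area bound.** Let $S$ be a region of diameter $O(1)$, bounded by $K^{O(1)}$ segments and circular arcs. In a loose drawing, the mass within a negligible distance of $S$ is $\lesssim\operatorname{area}(S)$.

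### 3.2 Cells and holes

Let $C_0$ be a large even constant. Put
$$\zeta=\frac1{C_0kB^2},\qquad\eta=\zeta^3,\qquad\tau=\eta^3,\qquad X=\frac{\tau}{8\eta},\qquad h_j=\frac18+2j\eta.$$
Define break points
$$b_{-1}=0,\quad b_0=h_0+\tfrac\eta2,\quad b_j=h_j\ \ (1\le j\le k),\quad b_{k+1}=h_{k+1}-\tfrac\eta2,\quad b_{k+2}=\infty.$$
For $-1\le j\le k+1$, let $D_j$ be the closed disk with centre $(a_j,a_j)$ specified below.

| $j$ | $a_j$ | boundary passes through |
|---|---|---|
| $-1$ | $b_0/2$ | $(b_0,0)$ |
| $0,\dots,k$ | $h_j+\eta$ | $(h_j,\tau)$ and $(h_{j+1},\tau)$ |
| $k+1$ | $1$ | $(b_{k+1},0)$ |

The *cell* with *anchor* $(a_j,a_j)$ is
$$Z_j=D_j\cap\{x,y\ge0,\ \ b_j\le\max(x,y)\le b_{j+1}\}.$$
We also include the copies of these disks and cells under rotations by multiples of $90^\circ$. Let $\Omega$ be the union of $[-1,1]^2$ and the four copies of $D_{k+1}$. It contains all the disks.

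For $1\le j\le k$, the *hole* $H_j$ consists of the points of the box $|x-h_j|\le\eta/2$, $|y|\le\tau$ that lie in no disk. With the rotated copies there are $4k$ holes, at mutual distances at least $\eta$.

**Lemma 9.** *The cells and holes have disjoint interiors and cover $\Omega$. The hole $H_j$ contains the smaller, and is contained in the larger, of the two rhombi*
$$|x-h_j|/X+|y|/\tau\le1\pm\zeta^2.$$

*Proof.* By symmetry, consider only $0\le y\le x$. There, a point in a rotated copy of $D_j$ also lies in $D_j$ itself.

The disk $D_{-1}$ contains $[0,b_0]^2$, and $D_{k+1}$ contains $[b_{k+1},1]\times[0,1]$. Their defining inequalities are
$$x(x-b_0)\le y(b_0-y),\qquad (b_{k+1}-x)(2-b_{k+1}-x)\le y(2-y).$$
Both fail in the boxes defining the holes, where $b_0+\eta\le x\le b_{k+1}-\eta$ and $y\le\eta^3$.

For $0\le j\le k$, the disk $D_j$ is given by
$$(x-h_j)(h_{j+1}-x)\ge(\tau-y)(2a_j-\tau-y).$$
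This holds whenever $h_j\le x\le h_{j+1}$ and $\tau\le y\le x$. For $y\le\tau$ it can hold only if $h_j\le x\le h_{j+1}$.

In that strip, with $y\le\tau$, let $u\le\eta$ be the distance from $x$ to the nearer endpoint. The point lies outside $D_j$ exactly when
$$u(2\eta-u)<(\tau-y)(2a_j-\tau-y).$$
This forces $u\le\eta^2$. For such $u$ the condition takes the form
$$u/X<(1+O(k\eta))(1-y/\tau).$$
Since $k\eta\le\zeta^2/C_0$, the rhombus bounds follow. The uncovered points near $h_0$ and $h_{k+1}$ lie in $Z_{-1}$ and $Z_{k+1}$, so the covering claim follows too. ∎

We need two more properties of the cells.

First, the *outer cell* $Z_{k+1}$ contains the disk of radius 1 about $(1,1)$, because $b_{k+1}<1-1/\sqrt2$.

Second, every cell $Z$ is a union of two convex sets, each containing the disk of radius $\eta/2$ about the anchor $c$. Write $Z^t=c+(1-t)(Z-c)$. By convexity, for $0\le t'<t<1$,
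$$\text{the }(t-t')\eta/2\text{-neighbourhood of }Z^t\text{ lies in }Z^{t'}.\tag{1}$$

### 3.3 The tree

The tree consists of a frame, which fills the cells, and items, which are meant to fill the holes.

**The frame.** In each cell $Z$ with anchor $c$, take $1/\varepsilon$ equally spaced rays from $c$, including the diagonal directions. The points at distance $\varepsilon$ from $c$ on these rays form a regular polygon. Its boundary with one side removed is the *hub* of $Z$.

For each ray, use coordinates in which it is the positive $x$-axis, and consider the boxes
$$[i\varepsilon,(i+1)\varepsilon]\times[0,\ i\varepsilon\tan2\pi\varepsilon],\qquad 2\le i\le 2/\varepsilon.$$
They lie in the wedge between this ray and the next, and have diameter $O(\varepsilon)$. Proceed as follows.

1. Compute a rational point within $\varepsilon$ of the centre of each box. Keep the box if that point lies in $Z^{\sqrt\varepsilon}$.
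2. Shrink each kept box about its centre by the factor $1-\varepsilon$.
3. Join its corner nearest to $c$ to the ray by a perpendicular stem.
4. Draw the ray from the hub to its last stem. Call this segment a *spoke*.

By (1), all these pieces lie in $Z$, at distance at least $\sqrt\varepsilon\,\eta/4$ from its boundary. Also by (1), every box that meets $Z^{2\sqrt\varepsilon}$ is kept. The boxes miss only area $O(\varepsilon^2)$ of $Z$ in each wedge. So the rectangles cover all but a negligible area of $Z$.

Along each of the four half-diagonals, extend the facing spokes of consecutive cells until they meet. Extend the innermost spokes to the corners of the square $[-\varepsilon,\varepsilon]^2$. Add the boundary of this square, omitting $\{\varepsilon\}\times(-\varepsilon,0)$.

The result is the *frame*. It is a plan with $O(k\varepsilon^{-2})$ pieces and clearance at least a constant times $\varepsilon^3$.

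**The items.** An *item* is a list of rectangles. There are two kinds.

A *number item* of size $s$ is one rectangle of width $s\zeta X$ and height $2\tau(1-B\zeta)$. Its area is $s\mu$, where
$$\mu=2\zeta(1-B\zeta)X\tau.$$

A *plug* is the left-to-right list of the rectangles
$$(i-1)\zeta^2X\le\pm x\le i\zeta^2X,\qquad |y|\le\tau\bigl(1-(i+1)\zeta^2\bigr),$$
for both signs and all integers $i$ with $B/(2\zeta)<i\le\zeta^{-2}-2$. Let $\Pi$ be its area.

Number items of total size $B$ fit side by side in the central gap of a plug. Together they lie in the rhombus $|x|/X+|y|/\tau\le1-\zeta^2$, and they miss only area $O(B^2\zeta^2X\tau)$ of it. By Lemma 9, for large $C_0$ and every hole $H$,
$$\Pi+B\mu\le\operatorname{area}(H)\le\Pi+B\mu+\frac{\mu}{10k},\qquad\quad \Pi>4kB\mu.\tag{2}$$

Give each of the four half-axes $k$ plugs. Give the positive $x$-axis number items of sizes $s_1,\dots,s_n$. Give each other half-axis $k$ number items of size $B$.

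**Attaching the items.** Put $\sigma=\varepsilon^2$. Number the items of the positive $x$-axis $1,\dots,\ell$, and shrink their rectangles by the factor $1-\varepsilon$.

Item $i$ is attached to the frame at $(\varepsilon,i\sigma)$ by an abstract path called its *lane*. Its rectangles hang from the lane, in order, by vertical stems of length $\sigma$ at their upper left corners. The lane ends at the last stem. The stems divide the lane into *ropes*. The first rope has length $1/2$, and each later rope has length $4X$. The other half-axes are treated in the same way, after rotation.

Apply the replacement rules of Section 3.1, giving a rope of length $L$ exactly $\lfloor NL/\rho\rfloor$ edges. This defines $T$ and $T^+$ in polynomial time, without reference to a solution. Lengths in the frame need only be computed to accuracy $1/N$.

### 3.4 A partition gives disk representations

Suppose the partition exists. By Lemma 8 it suffices to show that $T$ comes from a plan.

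Put one plug and number items of total size $B$ in each hole, using the items of that half-axis. We describe the lanes on the positive $x$-axis. Every rectangle is centred on the axis. After shrinking, consecutive rectangles are at least $\varepsilon\zeta^2X$ apart, which is much larger than $\ell\sigma$.

Lane $i$ runs to the right at height $i\sigma$. When it reaches a rectangle $R$ belonging to item $i_0$, it makes a detour:

- If $i\ge i_0$, it passes above $R$, along the boundary of $R$ enlarged by $(i-i_0+1)\sigma$ on each side.
- If $i<i_0$, it passes below $R$, along the boundary of $R$ enlarged by $(i_0-i)\sigma$ on each side.

The detours are nested, so the lanes are disjoint and have clearance $\sigma$. Lane $i_0$ passes directly above $R$, where we insert the stem.

The lanes stay within $2\ell\sigma$ of the axis and the holes. Hence they avoid the hubs, spokes and rectangles in the cells. They also avoid the diagonals, since $\ell\sigma<\varepsilon/2$.

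Each detour adds length $O(\tau)$, and there are $O(k\zeta^{-2})$ rectangles. So each first rope now has length less than $1/4$. A later rope stays at one hole and passes at most $B+2$ rectangles. Its length is at most $2X+O(B\tau)\le3X$.

Every rope is thus too short by an amount $E\in[X,1/2]$. In the middle of one of its segments, replace a piece of length $\sigma/3$ by a square wave with $J=\lceil2E/\sigma\rceil$ bumps of height $E/(2J)\le\sigma/4$. This adds exactly $E$ to the length, and leaves clearance at least a constant times $\sigma^2=\varepsilon^4$.

We now have a plan with $K^{O(1)}\varepsilon^{-2}$ pieces. Distribute the prescribed number of edges of each rope among its segments by rounding partial sums. The resulting tree is $T$, as required.

### 3.5 A loose drawing gives a partition

Let $q$ be a loose drawing of $T$. Translate it so that a vertex of the central square is at the origin. Represent each hub by the image of one of its vertices. Path lengths in $T$ give the following bounds.

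**(a)** A hub with anchor $c$ is at distance $\lesssim|c|$ from the origin, and at distance $\lesssim\sqrt2-|c|$ from the outer hub of its half-diagonal.

**(b)** The heavy vertices of a frame rectangle $R$, in a cell with anchor $c$, are at distance $\lesssim\operatorname{dist}(c,R)$ from the hub of that cell.

**(c)** The heavy vertices of an item lie in $[-1,1]^2$. Their mutual distances are $O(\zeta^{-2}X)=O(\zeta\eta)<\eta$, so they meet at most one hole.

**Step 1: the outer hubs form a square.** Call them $p_1,\dots,p_4$. By (a), $|p_i|\lesssim\sqrt2$.

Each outer cell contains the disk of radius 1 about its anchor. By (b), its combs place mass $\gtrsim\pi$ at distance $\lesssim1$ from $p_i$. By the area bound, the disks of radius 1 about $p_i$ and $p_j$, for $i\ne j$, have a union of area $\gtrsim2\pi$. If they overlap, their intersection contains a disk of diameter $2-|p_i-p_j|$. Hence $|p_i-p_j|\gtrsim2$.

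It follows that $|p_i|\gtrsim2-\sqrt2$ and
$$2\,p_i\cdot p_j=|p_i|^2+|p_j|^2-|p_i-p_j|^2\lesssim0.$$
So each of the four consecutive angles at the origin is $\gtrsim90^\circ$. They sum to $360^\circ$, so each is negligibly close to $90^\circ$. For consecutive points we then have $|p_i|^2+|p_j|^2\gtrsim4$, which gives $|p_i|\gtrsim\sqrt2$.

After a rotation, the $p_i$ are therefore negligibly close to the four points $(\pm1,\pm1)$, in some order.

**Step 2: the frame avoids the holes.** The two distance bounds in (a) sum to $\sqrt2$. So a hub with anchor $c$ is negligibly close to the point at distance $|c|$ from the origin on the segment to its outer hub.

All four half-diagonals carry the same sequence of disks, so their order is irrelevant. By (b), every heavy vertex of the frame is within a negligible distance of the union of the disks. That union lies in $\Omega$ and is disjoint from the holes.

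**Step 3: the items fill every hole.** By Lemma 9 and (2), the total mass of $T$ is
$$\gtrsim\operatorname{area}(\Omega)-4k\cdot\frac\mu{10k}=\operatorname{area}(\Omega)-0.4\mu.$$

Fix a hole $H$. By Step 2 and (c), every heavy vertex, other than the item vertices lying in $H$, is within a negligible distance of $\Omega\setminus H$. By the area bound, these vertices have mass $\lesssim\operatorname{area}(\Omega)-\operatorname{area}(H)$. So the item vertices in $H$ have mass $\gtrsim\operatorname{area}(H)-0.4\mu$.

Assign to $H$ the items that have a heavy vertex in it. By (c), no item is assigned twice. By (2) and the choice of $\varepsilon$, the items assigned to $H$ have total area, before shrinking, at least
$$\Pi+\left(B-\tfrac12\right)\mu.$$

**Step 4: counting.** All number items together have area $4kB\mu<\Pi$, so every hole receives a plug. There are $4k$ plugs and $4k$ holes, so each hole receives exactly one.

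The sizes of the number items assigned to a hole are integers, and therefore sum to at least $B$. Their overall total is $4kB$. Hence every item is assigned, and every sum equals $B$.

The $3k$ extra items of size $B$ use up $3k$ holes. The other $k$ holes split $s_1,\dots,s_n$ into groups of sum $B$.

Thus a partition gives a contact representation of $T$ and an intersection representation of $T^+$. Conversely, either representation gives a loose drawing, and hence a partition. This proves Theorem 3. ∎

## 4. What remains open

Theorem 3 gives NP-hardness only. We do not know whether penny trees or unit disk trees can be recognized in NP, or whether these problems are $\exists\mathbb R$-complete. We also do not settle the question in [14] of $\exists\mathbb R$-hardness for a fixed ratio $\rho>1$.
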